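# Symmetric Determinantal Representability in Characteristic 2 is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic different from 2, every polynomial is the determinant of a symmetric matrix of variables and constants, whose dimension is linear in the size of any weakly skew circuit for it. Grenet, Kaltofen, Koiran and Portier asked for a characterization of the polynomials that have such a representation in characteristic 2. We prove that no effective characterization exists: the problem is undecidable over every perfect field of characteristic 2. Over finite and algebraically closed fields, no computable function bounds the dimension of the smallest representation. We also give an explicit family in $\mathsf{VP}_{ws}$ whose members have representations, but only of exponential dimension. On the positive side, explicit quadratic relations characterize representability up to a square factor. They characterize it exactly in at most three variables, and fail to do so in four.

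## 1 Introduction

### 1.1 Motivation

A *symmetric determinantal representation* of a polynomial $f\in k[x_1,\dots,x_n]$ is an identity
$$f=\det M,\qquad M=M^{T},$$
where each entry of $M$ is a variable or an element of the field $k$. We call $f$ *representable* if it has one. These representations come from the study of linear matrix inequalities, and Helton, McCullough and Vinnikov [HMV06] showed that every real polynomial has one with affine entries. Grenet, Kaltofen, Koiran and Portier [GKKP11] proved an efficient version. In characteristic different from 2, a weakly skew circuit with $m$ gates yields a representation of dimension at most $2m+1$.

Their construction uses the constant $1/2$. In characteristic 2 it survives for squares, but $xy+z$ is not representable in any dimension [GMT13]. The paper [GKKP11] ends with the problem of characterizing the representable polynomials in this characteristic. Grenet, Monteil and Thomassé [GMT13] found a necessary condition, proved it sufficient for multilinear polynomials, and obtained a polynomial-time algorithm in that case. To our knowledge, the general problem has remained open.

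We show that it has no algorithmic solution. With each Diophantine system over $\mathbb F_2[z]$ we associate a polynomial that is representable over $k$ exactly when the system is solvable in $k[z]$. Representability is therefore undecidable (Theorem 2).

The reduction is quantitative: a small matrix gives a solution of small degree. It follows that the efficient construction of [GKKP11] has no analogue in characteristic 2, even for polynomials that are known to be representable. Some explicit polynomials in $n$ variables with weakly skew circuits of size $n^{O(1)}$ are representable only in dimension $2^{\Omega(n)}$, and in general the dimension has no computable bound (Theorem 3).

We also determine where the difficulty begins. In characteristic 2 a polynomial decomposes uniquely as a sum of squares times square-free monomials. For a representable polynomial, the coefficients of this decomposition are Pfaffians, so they satisfy the classical Wick relations. We prove that these relations are the only obstruction up to a square factor, and the only obstruction at all in three variables. In four variables they no longer suffice (Theorem 1). For instance, every polynomial in two variables is representable, and in three variables there is a single quadratic equation to check.

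**Organization.** Section 1.2 collects definitions and known results. Section 2 translates symmetric determinants into systems of Pfaffians. Section 3 studies the Wick relations. Section 4 proves the undecidability theorem and the lower bounds, and depends only on Sections 1.2 and 2. Section 5 compares our results with those of [GMT13].

### 1.2 Known results and definitions

From now on $k$ is a perfect field of characteristic 2, for instance a finite or an algebraically closed one. We write $R=k[x_1,\dots,x_n]$ and $x_0=1$. The class $\mathsf{VP}_{ws}$ consists of the families with weakly skew circuits of polynomial size [MP08].

**Definition 1.** Every $f\in R$ can be written uniquely as
$$f=\sum_{T\subseteq\{0,\dots,n\},\ |T|\text{ even}} f_T^2\,x^T,\qquad x^T=\prod_{i\in T}x_i .$$
The polynomials $f_T\in R$ are the *components* of $f$.

A matrix is *alternating* if it is symmetric with zero diagonal. We write $B[U]$ for the principal submatrix indexed by $U$. Its Pfaffian is 1 if $U$ is empty and 0 if $|U|$ is odd. For vectors $\alpha,\alpha'$, the alternating matrix $\alpha\wedge\alpha'$ has entries $\alpha_e\alpha'_{e'}+\alpha_{e'}\alpha'_e$.

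We use the following standard facts about an alternating matrix $B$.

* We have $\det B=(\operatorname{Pf}B)^2$, and $\operatorname{Pf}(C^TBC)=\det C\cdot\operatorname{Pf}B$ for square $C$.
* Over a field, every maximal linearly independent set of rows of $B$ indexes a nonsingular principal submatrix.
* Let $B$ be indexed by $I\sqcup E$, and write $B=\begin{bmatrix}P&Q\\Q^T&S\end{bmatrix}$ with $P=B[I]$. Over a domain, if $\operatorname{Pf}P\neq0$, then for all $T\subseteq E$
$$\operatorname{Pf}B[I\cup T]=\operatorname{Pf}P\cdot\operatorname{Pf}G[T],\qquad G=S+Q^TP^{-1}Q. \tag{1}$$

**Definition 2.** Let $\varphi=(\varphi_T)$ be a vector indexed by the even subsets of a finite set $E$. A *realization* of $\varphi$ over a ring is an alternating matrix $B$ over that ring, indexed by $I\sqcup E$ with $|I|$ even, such that
$$\varphi_T=\operatorname{Pf}B[I\cup T]\quad\text{for all even }T\subseteq E.$$
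The indices in $I$ are *internal* and those in $E$ are *external*. The blocks of a realization are always named $P,Q,S$ as above.

Realizations are essentially Valiant's matchgates [Val02], with polynomial weights. Two operations will be useful.

* *Scaling.* Adjoining an internal block $\begin{bmatrix}0&g\\g&0\end{bmatrix}$ multiplies $\varphi$ by $g$.
* *Toggling* an external index $i$. Add a new external index, joined only to $i$ by an entry 1, and make $i$ internal. Toggling all the indices of an even set $T_0$ replaces $\varphi_T$ by $\varphi_{T\triangle T_0}$.

**Definition 3.** The *Wick relations* are the equations
$$\sum_{i\in U\triangle V}\varphi_{U\triangle\{i\}}\,\varphi_{V\triangle\{i\}}=0\qquad(U,V\subseteq E\text{ of odd size}).$$

The principal Pfaffians of an alternating matrix satisfy these relations [DW95, Knu96]. Hence so does every vector that has a realization. The relations are homogeneous and invariant under $\varphi_T\mapsto\varphi_{T\triangle T_0}$.

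Conversely, suppose that they hold over a domain and that $\varphi_\emptyset\neq0$. For $U=\{i\}$ and $V=T\setminus\{i\}$ they give the expansion of a Pfaffian along a row. By induction on $|T|$,
$$\varphi_T=\varphi_\emptyset\operatorname{Pf}G[T],\qquad G_{ij}=\varphi_{\{i,j\}}/\varphi_\emptyset\quad(i\ne j). \tag{2}$$
Over a field, the relations thus characterize the vectors that have a realization. This is known as the theorem on matchgate identities [CCL09]. The link between these relations and minors of symmetric matrices in characteristic 2 is studied in [vGM19]. Our problem is different because the realization must have polynomial entries.

Undecidability will come from Hilbert's tenth problem for polynomial rings.

**Theorem** (Denef [Den79])**.** *Let $k$ be an integral domain of characteristic $p>0$. No algorithm decides whether a polynomial equation with coefficients in $\mathbb F_p[z]$ has a solution in $k[z]$.*

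## 2 Symmetric determinants and Pfaffians

**Lemma 1.** *A polynomial $f\in R$ is representable if and only if its vector of components has a realization over $R$. If $f$ is the determinant of a symmetric matrix of dimension $m$ with affine entries, there is a realization of dimension at most $m+3n+4$ with affine entries.*

In particular, allowing affine entries does not change the set of representable polynomials.

*Proof.* Let $f=\det M$ and $E=\{0,\dots,n\}$. Adjoin to $M$ the diagonal blocks $\begin{bmatrix}x_i&1\\1&0\end{bmatrix}$ for $i\in E$. Adjoin a block $[1]$ if needed, so that the dimension becomes even. The determinant is unchanged.

Write $M=\sum_{i\in E}x_iM_i$ with $M_i$ symmetric over $k$. Since $k$ is perfect of characteristic 2, we have $v^TM_iv=\lambda_i(v)^2$ for a linear form $\lambda_i$. The first basis vectors of the added $2\times2$ blocks form a family dual to $\lambda_0,\dots,\lambda_n$. Complete this family by a basis of $\bigcap_i\ker\lambda_i$, indexed by a set $I$. This subspace is nonzero, so we can scale one of its basis vectors to make the change of basis have determinant 1.

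In the new basis, $M$ is an alternating matrix $B$ plus the diagonal matrix with entries $x_i$ on $E$ and 0 on $I$. Therefore
$$f=\sum_{T\subseteq E}x^T\operatorname{Pf}\bigl(B[I\cup(E\setminus T)]\bigr)^2 .$$
Only even sets $T$ contribute. Toggling all the indices of $E$ gives a realization of $(f_T)$ of the required dimension.

Conversely, let $B$ realize $(f_T)$. Toggle all external indices, and put $x_i$ on the diagonal at the new index attached to $i$. By the same expansion, the resulting symmetric matrix has determinant $f$.

It remains to simplify the off-diagonal entries, which we do by subdividing edges as in [GKKP11, GMT13]. Suppose that the entry at $(a,b)$, with $a\neq b$, is $gg'+g''$. Replace it by $g''$, and add two indices $a',b'$ with entries $g$, $1$, $g'$ at $(a,a')$, $(a',b')$, $(b',b)$ and at the symmetric positions. The Schur complement of the block indexed by $a',b'$ is the previous matrix, so the determinant is unchanged. We use this to detach monomials one at a time and then to split them into factors. In the end every entry is a constant or a variable. ∎

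The lemma gives a converse to the construction of [GKKP11] for squares.

**Corollary 1.** *A family $(f_n)$ is in $\mathsf{VP}_{ws}$ if and only if the squares $f_n^2$ have symmetric determinantal representations of polynomial dimension.*

*Proof.* The direct implication is [GKKP11, Proposition 1]. Conversely, $f_n$ is the component of $f_n^2$ indexed by $\emptyset$. By Lemma 1 it is the Pfaffian of a matrix of polynomial dimension with affine entries. Pfaffians have branching programs of polynomial size [MSV04], hence weakly skew circuits of polynomial size. ∎

## 3 The Wick relations

**Theorem 1.** *Let $f\in k[x_1,\dots,x_n]$.*

1. *The components of $f$ satisfy the Wick relations if and only if $g^2f$ is representable for some nonzero polynomial $g$.*
2. *If $n\le3$, then $f$ is representable if and only if its components satisfy the Wick relations.*
3. *The components of $x_1^2+x_2^2x_1+x_3^2x_2+x_4^2x_1x_2$ satisfy the Wick relations, but this polynomial is not representable.*

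For $n\le2$ the relations are trivial. For $n=3$ they reduce to
$$f_\emptyset f_{0123}+f_{01}f_{23}+f_{02}f_{13}+f_{03}f_{12}=0. \tag{3}$$
For $x_1x_2+x_3$ the left-hand side is 1, which recovers the example of [GMT13].

### 3.1 Representation up to a square factor

*Proof of Theorem 1(1).* The components of $g^2f$ are the $gf_T$. If $g^2f$ is representable, Lemma 1 shows that they satisfy the Wick relations, and so do the $f_T$.

Conversely, let $\varphi\neq0$ satisfy the relations. By toggling, we may assume that $c=\varphi_\emptyset\neq0$. For each pair $i<j$ of external indices, create an internal block $\begin{bmatrix}0&c\\c&0\end{bmatrix}$. Join its first index to $i$ by $\varphi_{\{i,j\}}$, and its second index to $j$ by 1. With $S=0$, the matrix $G$ of (1) is the matrix $G$ of (2). We have therefore realized $c^{r-1}\varphi$, where $r=\binom{n+1}2$. ∎

If $f$ is multilinear, then $c$ is a constant, and scaling shows that $f$ itself is representable.

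### 3.2 Three variables

The second part of the theorem follows from Lemma 1 and the next lemma. Its proof is an alternating version of the lattice argument used by Rouchaleau and Sontag [RS79] for minimal realizations of linear systems over rings.

**Lemma 2.** *Let $R$ be a polynomial ring over $k$ in at most three variables. Every vector $\varphi$ over $R$ that satisfies the Wick relations has a realization over $R$.*

*Proof.* By scaling and toggling, we may assume that the $\varphi_T$ have no common factor and that $q=\varphi_\emptyset\neq0$. By Noether normalization, after an automorphism of $R$ and a scaling by a constant, $R=R'[s]$ and $q$ is monic in $s$. Here $R'$ is a polynomial ring in at most two variables. Let $K'$ be its fraction field.

Let $G$ be the matrix of (2). Since $q$ is monic, the entries of $G$ expand as Laurent series in $1/s$ with coefficients in $R'$. Let $S$ be the polynomial part of this expansion.

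For $y,y'\in K'[s]^E$, let $\omega(y,y')$ be the coefficient of $s^{-1}$ in $y^TGy'$. This is a $K'$-bilinear form. Since $G$ is alternating,
$$\omega(ry,y')=\omega(y,ry')\quad\text{and}\quad\omega(y,ry)=0\qquad(r\in K'[s]). \tag{4}$$
The radical of $\omega$ is a submodule that contains $qK'[s]^E$. The quotient by the radical is thus a $K'[s]$-module $V$ of finite dimension over $K'$, on which $\omega$ is nondegenerate.

For $\Lambda\subseteq V$, put $\Lambda^\vee=\{y\in V:\omega(y,\Lambda)\subseteq R'\}$. The image $\Lambda_0$ of $R^E$ is finitely generated over $R'$, spans $V$, and satisfies $\Lambda_0\subseteq\Lambda_0^\vee$. Choose an $R$-submodule $\Lambda\supseteq\Lambda_0$ that is maximal subject to $\Lambda\subseteq\Lambda^\vee$. It exists because all such modules lie in the finitely generated $R'$-module $\Lambda_0^\vee$.

If $y\in\Lambda^\vee$, then (4) shows that $\omega$ takes values in $R'$ on $\Lambda+Ry$. By maximality, $\Lambda=\Lambda^\vee\cong\operatorname{Hom}_{R'}(\Lambda,R')$. The dual of a finitely generated module over a regular ring of dimension at most 2 is projective. Hence $\Lambda$ is free over $R'$, by Seshadri's theorem [Ses58].

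Fix a basis of $\Lambda$. Let $W$ be the Gram matrix of $\omega$, which is invertible over $R'$. Let $L$ be the matrix of multiplication by $s$, and let the columns of $Z$ be the coordinates of the images of the standard basis of $R^E$. Set
$$P=W(s\,\mathrm{Id}+L),\qquad Q=WZ.$$
The matrix $P$ is alternating by (4), and
$$Q^TP^{-1}Q=\sum_{l\ge0}Z^TWL^lZ\,s^{-l-1}=G+S .$$
By (1) and (2), the blocks $P,Q,S$ realize $g\varphi$ with $g=\operatorname{Pf}P/q$. Since the $\varphi_T$ have no common factor, $g$ is a polynomial. Its leading coefficient in $s$ is the nonzero constant $\operatorname{Pf}W$.

Suppose that $g$ has an irreducible factor $\pi$ in $K'[s]$. The cokernel of $s\,\mathrm{Id}+L$ over $K'[s]$ is $V$, which is generated by the columns of $Z$. So the rows of $[P\ \,Q]$ are linearly independent modulo $\pi$. They extend to a maximal independent set of rows of the realization, so some $g\varphi_T$ is nonzero modulo $\pi$. This is a contradiction. Therefore $g$ is a nonzero constant, and we remove it by scaling. ∎

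### 3.3 Four variables

The obstruction below is the classical fact that a vector of three distinct variables is not the cross product of two polynomial vectors (see [Lis65] for the general question).

*Proof of Theorem 1(3).* The nonzero components are $f_\emptyset=x_1$, $f_{01}=x_2$, $f_{02}=x_3$ and $f_{12}=x_4$. They have the form (2), so they satisfy the Wick relations.

Suppose that they have a realization, and view it over the local ring at the origin, with maximal ideal $\mathfrak m$. If $P$ has an entry outside $\mathfrak m$, take the Schur complement of the corresponding $2\times2$ block. This divides all the Pfaffians by one unit. We may therefore assume that all entries of $P$ lie in $\mathfrak m$. Since $\operatorname{Pf}P$ is a unit times $x_1$, the matrix $P$ then has dimension 2.

Now set $x_1=0$. The $2\times2$ minors of the columns $0,1,2$ of $Q$ become $x_2,x_3,x_4$, up to a unit. Each row of this $2\times3$ submatrix gives a linear relation among its minors, so its entries lie in $\mathfrak m$. The minors then lie in $\mathfrak m^2$, a contradiction. ∎

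## 4 Undecidability

### 4.1 Statements

**Theorem 2.** *Let $k$ be a perfect field of characteristic 2. No algorithm decides whether a polynomial with coefficients in $\mathbb F_2$ is representable over $k$.*

**Theorem 3.** *Let $k$ be a perfect field of characteristic 2.*

1. *There is an explicit family $(f_l)$ over $\mathbb F_2$, with $O(l)$ variables and weakly skew circuits of size $l^{O(1)}$, such that $f_l$ is representable over $k$ but only in dimension at least $2^{l-2}-O(l)$.*
2. *Suppose that $k$ is finite or algebraically closed. There is no computable function $b(n,d)$ such that every polynomial over $\mathbb F_2$ of degree $d$ in $n$ variables that is representable over $k$ has a representation of dimension at most $b(n,d)$.*

By a *system* we mean a finite set of equations in unknowns $\xi,\eta,\zeta,\dots$, each of which is either of the form $\xi\eta=\zeta$ or affine linear with coefficients in $\mathbb F_2[z]$. Every polynomial equation over $\mathbb F_2[z]$ can be turned into a system by introducing unknowns for its subexpressions. Both theorems follow from one reduction.

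**Proposition 1.** *From a system $\Sigma$ one can compute a polynomial $f_\Sigma$ over $\mathbb F_2$ with the following properties. Its number $n$ of variables is linear in the number of unknowns and equations of $\Sigma$, and it has a weakly skew circuit of size polynomial in the length of $\Sigma$. For every perfect field $k$ of characteristic 2:*

1. *If $\Sigma$ has a solution in $k[z]$, then $f_\Sigma$ is representable over $k$.*
2. *If $f_\Sigma$ has a representation of dimension $m$ over $k$, then $\Sigma$ has a solution in $k[z]$ of degree at most $4m+12n+18$.*

Here the length of $\Sigma$ is measured with its coefficients written densely.

*Proof of Theorem 2.* Combine Proposition 1 with Denef's theorem. ∎

*Proof of Theorem 3.* For the first part, take $f_l=f_\Sigma$ for the system $\xi_0=z$, $\xi_i\xi_i=\xi_{i+1}$ $(0\le i<l)$. Its only solution has $\xi_l=z^{2^l}$.

For the second part, note that a representation of a given dimension exists if and only if one of finitely many polynomial systems in the constant entries has a solution in $k$. This is decidable when $k$ is finite or algebraically closed. A computable bound would then contradict Theorem 2. ∎

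The proof of Proposition 1 has three steps.

* We encode $\Sigma$ by linear equations between matrices of determinant 1 (Section 4.2).
* We encode these by the question whether an alternating matrix $\Delta$ has the form $\alpha\wedge\alpha'$ modulo a polynomial $q$ (Section 4.3).
* We adjoin to $\Delta$ a fixed block of dimension 6, built on the obstruction of Section 3.3. It forces every realization, however large, to contain such a decomposition of $\Delta$, up to a harmless factor (Sections 4.4 to 4.6).

### 4.2 Linear equations in $\mathrm{SL}_2$

**Lemma 3.** *From $\Sigma$ one can compute an integer $J\ge3$, a finite set $D_0$, and row vectors $w_{ej}\in\mathbb F_2[z]^2$ for $e\in D_0$ and $1\le j\le J$, such that $\Sigma$ is solvable in $k[z]$ if and only if there are $X_1,\dots,X_J\in\mathrm{SL}_2(k[z])$ with*
$$\sum_{j=1}^J w_{ej}X_j=0\qquad(e\in D_0). \tag{5}$$
*The numbers $J$ and $|D_0|$ are linear in the number of unknowns and equations of $\Sigma$. A solution of (5) of degree at most $d$ gives a solution of $\Sigma$ of degree at most $2d$.*

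*Proof.* The equations (5) are arbitrary $\mathbb F_2[z]$-linear relations among the rows of the $X_j$. Multiplying all the $X_j$ on the right by $X_1^{-1}$ preserves them and at most doubles the degrees. So we may assume that the rows of $X_1$ are $\varepsilon_1=(1,0)$ and $\varepsilon_2=(0,1)$.

If $\rho$ and $\rho'$ are linear combinations of available rows, we can impose $\det(\rho,\rho')=1$: add a new matrix, and require its rows to be $\rho$ and $\rho'$.

For each unknown $\xi$, add a matrix whose first row is required to be $\varepsilon_1$. The sum of its second row and $\varepsilon_2$ is a vector $\xi^\flat=(c,0)$, with $c$ arbitrary. A matrix with second row $\varepsilon_2$ gives in the same way a vector $\xi^\sharp=(0,c')$. Impose
$$\det(\xi^\flat+\xi^\sharp+\varepsilon_2,\ \varepsilon_1+\varepsilon_2)=1 .$$
This says $c=c'$, and we let this common value be the value of $\xi$.

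An equation $\sum c_\xi\,\xi=c_0$ becomes $\sum c_\xi\,\xi^\flat+c_0\varepsilon_1=0$. An equation $\xi\eta=\zeta$ becomes
$$\det(\xi^\flat+\zeta^\sharp+\varepsilon_2,\ \varepsilon_1+\eta^\sharp)=1,$$
since this determinant equals $\xi\eta+\zeta+1$. ∎

### 4.3 An alternating matrix of rank two

Let $s,t$ be new variables, and define
$$\pi_j=s+t^j,\qquad q=\prod_{j=1}^J\pi_j,\qquad q_j=q/\pi_j,\qquad \delta_j=\prod_{i\ne j}(t^i+t^j).$$
As $J\ge3$, each $\delta_j$ is divisible by $t^2$.

We write $h^{(j)}$ for the result of substituting $s=t^j$ in $h$. A polynomial $h$ is divisible by $q$ if and only if all the $h^{(j)}$ vanish.

Let $c_1,\dots,c_J\in k(z,t)$. By Lagrange interpolation, there is $h\in k[z,t,s]$ with $h^{(j)}=\delta_jc_j$ for all $j$ if and only if $\sum_jc_jq_j\in k[z,t,s]$. In that case we call the tuple $(\delta_jc_j)_j$ *admissible*. Each $q_j$ is monic in $s$ and congruent to $s^{J-1}$ modulo $t$, which gives two facts.

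* **(a)** If only one $c_j$ is nonzero, then $(\delta_jc_j)_j$ is admissible if and only if $c_j\in k[z,t]$.
* **(b)** If all the $c_j$ lie in $k[z,t]$, then $(\delta_jc_j/t)_j$ is admissible if and only if $\sum_jc_j\equiv0 \pmod t$.

Enlarge $D_0$ to a set $D$ by adding $2J$ *auxiliary* indices $e=(i,\kappa)$, with $1\le i\le J$ and $\kappa\in\{1,2\}$. For these, put $w_{ei}=t\,\varepsilon_\kappa$ and $w_{ej}=0$ for $j\neq i$. Define an alternating matrix over $\mathbb F_2[z,t,s]$ by
$$\Delta_{ee'}=\sum_{j=1}^J\frac{\delta_j}{t^2}\,\det(w_{ej},w_{e'j})\,q_j\qquad(e,e'\in D).$$
With $\sigma_{ej}=\delta_jw_{ej}/t$, we have $\Delta_{ee'}^{(j)}=\det(\sigma_{ej},\sigma_{e'j})$. Thus $\Delta^{(j)}$ is the wedge of the two columns of the matrix $\sigma_j$ whose rows are the $\sigma_{ej}$. These columns are independent because of the auxiliary indices, so $\Delta^{(j)}$ has rank 2.

**Lemma 4.**

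1. *If (5) has a solution, then $\Delta\equiv\alpha\wedge\alpha'\pmod q$ for some $\alpha,\alpha'\in k[z,t,s]^D$.*
2. *Suppose that $h\Delta\equiv\alpha\wedge\alpha'\pmod q$ with $\alpha,\alpha'\in k[z,t,s]^D$ and $h\in k[z,t,s]$, $h\equiv1\pmod t$. Then (5) has a solution whose degree is at most the degree of $\alpha,\alpha'$ in $z$.*

*Proof.* (1) For every $e\in D$ we have $\sum_jw_{ej}X_j\equiv0\pmod t$. By (b), there are polynomials $\alpha_e,\alpha'_e$ with $(\alpha_e,\alpha'_e)^{(j)}=\sigma_{ej}X_j$ for all $j$. Since $\det X_j=1$, we get $(\alpha\wedge\alpha')^{(j)}=\Delta^{(j)}$ for all $j$.

(2) The matrix $h^{(j)}\Delta^{(j)}$ is nonzero. So $\alpha^{(j)}$ and $\alpha'^{(j)}$ span the same plane as the columns of $\sigma_j$. Hence there is a $2\times2$ matrix $Y_j$ over $k(z,t)$ with
$$(\alpha_e,\alpha'_e)^{(j)}=\sigma_{ej}Y_j\quad(e\in D),\qquad\det Y_j=h^{(j)}.$$
For the auxiliary indices, (a) shows that $Y_j$ has entries in $k[z,t]$. For $e\in D_0$, (b) then shows that $\sum_jw_{ej}Y_j\equiv0\pmod t$. The matrices $X_j=Y_j|_{t=0}$ have determinant 1 and satisfy (5). The degree bound holds because the rows of $\delta_jY_j$ are among the $(\alpha_e,\alpha'_e)^{(j)}$, and $\delta_j$ does not involve $z$. ∎

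### 4.4 The polynomial $f_\Sigma$

Let $A=k[z,t,s,u_1,u_2]$ and $v=(v_0,v_1,v_2)^T=(t,u_1,u_2)^T$. Let $\mathfrak v$ be the ideal of $A$ generated by $t,u_1,u_2$. Define
$$C=\begin{bmatrix}0&u_2&u_1\\u_2&0&t\\u_1&t&0\end{bmatrix},\qquad
\Omega=\begin{bmatrix}1&0&0\\0&0&1\\0&1&0\end{bmatrix},$$
$$H=C\Omega C=\begin{bmatrix}0&tu_2&tu_1\\tu_2&u_2^2&t^2+u_1u_2\\tu_1&t^2+u_1u_2&u_1^2\end{bmatrix}.$$
The columns of $C$ are the Koszul relations, which generate all the relations among $t,u_1,u_2$. In particular $Cv=0$ and $Hv=0$. The minor of $H$ on the indices $1,2$ equals $t^4$, so $H$ has rank 2. Put
$$\Gamma=\begin{bmatrix}0&H&0\\H&0&0\\0&0&t^2\Delta\end{bmatrix},\qquad
W=\begin{bmatrix}0&\Omega\\\Omega&0\end{bmatrix}.$$
The alternating matrix $\Gamma$ is indexed by $E=\{0,1,2\}\sqcup\{0',1',2'\}\sqcup D$. It has rank exactly 6 modulo each $\pi_j$. The alternating matrix $W$ satisfies $W^2=\mathrm{Id}$ and $\operatorname{Pf}W=1$. Let
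$$G=\Gamma/q,\qquad\varphi_T=q^3\operatorname{Pf}G[T].$$

*The $\varphi_T$ are polynomials without common factor.* Indeed, if $|T|=2r>6$, then $\Gamma[T]$ has corank at least $2r-6$ modulo $\pi_j$. So $\pi_j^{r-3}$ divides its Pfaffian, and $\varphi_T$ is a polynomial. For $|T|\le6$ this is clear. Moreover $\varphi_\emptyset=q^3$, and for each $j$ some $\varphi_T$ with $|T|=6$ is nonzero modulo $\pi_j$.

Take a new variable $x_e$ for each $e\in E$, and define
$$f_\Sigma=\sum_{T\subseteq E,\ |T|\text{ even}}\varphi_T^2\prod_{e\in T}x_e
=\frac{\det\bigl(q\,\mathrm{Id}+\operatorname{diag}(x_e)\,\Gamma\bigr)}{q^{|E|-6}} .$$
This is a polynomial over $\mathbb F_2$ in $n=|E|+5$ variables. The numerator has a weakly skew circuit of polynomial size, since the determinant has one [MP08] and the entries have small formulas. The denominator equals 1 at $s=1$, $t=0$. Strassen's elimination of divisions, which can be carried out within weakly skew circuits [KK08], therefore gives a circuit of polynomial size for $f_\Sigma$.

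The components of $f_\Sigma$ are the $\varphi_T$, together with zeros. A realization of $\varphi$ over $A$ gives a realization of the components, by adding zero rows and columns. Conversely, a realization of the components gives a realization of $\varphi$ over $A$, by deleting the other external indices and setting every $x_e$ to 0.

By Lemma 1, Proposition 1 now follows from Lemmas 5 and 6 below. For the degree bound, Lemma 6 is applied with $\mu=m+3n+4$.

### 4.5 From solutions to realizations

**Lemma 5.** *If $\Sigma$ has a solution in $k[z]$, then $\varphi$ has a realization over $A$.*

*Proof.* By Lemmas 3 and 4, $\Delta\equiv\alpha\wedge\alpha'\pmod q$ for some $\alpha,\alpha'$. The vector $\nu=\Omega v$ satisfies $C\Omega\nu=0$ and $\nu^T\Omega\nu=t^2$. Let
$$P=qW,\qquad Q=\begin{bmatrix}C&0&\nu\alpha^T\\0&C&\nu\alpha'^T\end{bmatrix}.$$
Then
$$Q^TWQ=\begin{bmatrix}0&H&0\\H&0&0\\0&0&t^2\,\alpha\wedge\alpha'\end{bmatrix}=\Gamma+qS$$
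for an alternating matrix $S$ over $A$. Hence $G=S+Q^TP^{-1}Q$ and $\operatorname{Pf}P=q^3$. By (1), these blocks realize $\varphi$. ∎

### 4.6 From realizations to solutions

**Lemma 6.** *If $\varphi$ has a realization over $A$ of dimension $\mu$ with affine entries, then $\Sigma$ has a solution in $k[z]$ of degree at most $4\mu+2$.*

*Proof.* Let $B$ be the realization, and let $Q_e$ denote the column of $Q$ indexed by $e\in E$. By (1), $\operatorname{Pf}P=q^3$ and $G=S+Q^TP^{-1}Q$.

Put $\mathcal O=A/(q)$. Since $q$ is monic in $s$, the ring $\mathcal O$ is a free module over $k[z,t,u_1,u_2]$. So each of $t,u_1,u_2$ is a nonzerodivisor in $\mathcal O$ modulo any subset of the other two.

*Step 1: an alternating form of rank 6.* Let $A_j$ be the localization of $A$ at the prime $\pi_j$, and let $K$ be the fraction field of $A$. The module $P^{-1}A_j^I/A_j^I\cong\operatorname{coker}P$ has length 6, because $\det P=q^6$.

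The columns of $G$ generate a submodule of $(K/A_j)^E$. Since $\Gamma$ has rank 6 modulo $\pi_j$, this submodule is isomorphic to $(A_j/\pi_j)^6$. Since $G=S+Q^TP^{-1}Q$, it is also a subquotient of $P^{-1}A_j^I/A_j^I$. Comparing lengths, we find that $\operatorname{coker}P\cong(A_j/\pi_j)^6$ over $A_j$.

At all other primes of height one, $P$ is invertible. It follows that $\Theta=qP^{-1}$ has entries in $A$ and has rank 6 modulo each $\pi_j$. Define an alternating form on $A^I$, with values in $\mathcal O$, by
$$\langle y,y'\rangle=y^T\Theta\,y'\bmod q .$$
Its radical contains $PA^I$, and $\langle Q_e,Q_{e'}\rangle=\Gamma_{ee'}$ in $\mathcal O$.

*Step 2: six new vectors.* Let $\tilde v\in A^E$ agree with $v$ on the indices $0,1,2$ and vanish elsewhere. Then $G\tilde v=0$. So the vector $b=P^{-1}Q\tilde v$ is such that both $Pb=Q\tilde v$ and $Q^Tb=S\tilde v$ have entries in $A$.

Extend $b$ by zeros, and apply $B[I\cup T]$ and then its adjugate. This shows that $\varphi_T^2\,b\in A^I$ for every $T$. Since the $\varphi_T$ have no common factor, $b\in A^I$.

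Modulo $\mathfrak v$ we have $Pb=0$, while $\det P=s^{6J}$ is nonzero in the domain $A/\mathfrak v$. Hence $b=\sum_{c=0}^2v_cb_c$ with $b_c\in A^I$. The vectors $y_c=Q_c+Pb_c$ then satisfy $\sum_cv_cy_c=0$. Since the Koszul relations generate all relations, there are $p_0,p_1,p_2\in A^I$ with
$$y_0=u_2p_1+u_1p_2,\qquad y_1=u_2p_0+tp_2,\qquad y_2=u_1p_0+tp_1 . \tag{6}$$
The indices $0',1',2'$ give vectors $y'_c$ and $p'_c$ in the same way. Note that $y_c$ has the same pairings as $Q_c$, and $y_c'$ the same pairings as $Q_{c'}$.

*Step 3: their Gram matrix.* Let $\Pi$ be the Gram matrix of $p_0,p_1,p_2,p_0',p_1',p_2'$, and let $h=\operatorname{Pf}\Pi$. We claim that $h\equiv1\pmod{\mathfrak v\mathcal O}$.

By (6), the matrix $(C\oplus C)\,\Pi\,(C\oplus C)$ is the upper left $6\times6$ block of $\Gamma$. This block also equals $(C\oplus C)\,W\,(C\oplus C)$. So each of the four $3\times3$ blocks $\Xi$ of $\Pi+W$ satisfies $C\,\Xi\,C=0$ in $\mathcal O$.

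Given $i,i'\in\{0,1,2\}$, choose $c\notin\{i,i'\}$ and reduce modulo the two entries of $v$ other than $v_c$. The matrix $C$ becomes $v_c$ times the matrix that exchanges the two indices other than $c$ and is zero in row and column $c$. Hence $v_c^2\,\Xi_{ii'}$ vanishes in this quotient, and so does $\Xi_{ii'}$. Therefore $\Pi\equiv W\pmod{\mathfrak v\mathcal O}$, which proves the claim.

*Step 4: the decomposition of $\Delta$.* For $e\in D$ we have
$$0=\langle y_2,Q_e\rangle=u_1\langle p_0,Q_e\rangle+t\langle p_1,Q_e\rangle .$$
So $\langle p_0,Q_e\rangle=t\alpha_e$ for some $\alpha_e\in\mathcal O$. Likewise $\langle p'_0,Q_e\rangle=t\alpha'_e$. We claim that
$$h\Delta=\alpha\wedge\alpha'\quad\text{in }\mathcal O . \tag{7}$$

It is enough to check this over the fraction field of each $A/(\pi_j)$. There, the quotient by the radical of the form is a symplectic space of dimension 6. The Gram matrix of $y_1,y_2,y_1',y_2'$ has Pfaffian $t^4\neq0$. The orthogonal complement of these four vectors is thus a plane, and it contains all the $Q_e$ with $e\in D$. Let $\bar p$ and $\bar p'$ be the orthogonal projections of $p_0$ and $p_0'$ onto this plane.

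By (6), the six vectors $p_0,y_2,y_1,p'_0,y'_2,y'_1$ are obtained from $p_0,p_1,p_2,p_0',p_1',p_2'$ by a matrix of determinant $t^4$. The Pfaffian of their Gram matrix is therefore $t^4h$. By orthogonal decomposition, it is also $t^4\langle\bar p,\bar p'\rangle$. So $h=\langle\bar p,\bar p'\rangle$.

The four vectors $\bar p,\bar p',Q_e,Q_{e'}$ lie in a plane, so the Pfaffian of their Gram matrix vanishes. This reads
$$h\,t^2\Delta_{ee'}=t^2(\alpha_e\alpha'_{e'}+\alpha_{e'}\alpha'_e),$$
which proves (7).

*Step 5: conclusion and degrees.* Set $u_1=u_2=0$ in (7). By Step 3, $h$ can then be represented by a polynomial congruent to 1 modulo $t$. So Lemma 4(2) applies, and $\Sigma$ has a solution.

Neither $q$ nor $v$ involves $z$. The divisions and decompositions above can thus be performed separately on the coefficient of each power of $z$. In the variable $z$:

* the entries of $\Theta=\operatorname{adj}(P)/q^5$ have degree at most $\mu-1$;
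* $b$ and the $b_c$ have degree at most $\mu$;
* the $p_c$ and $p_c'$ have degree at most $\mu+1$.

Hence $\alpha$ and $\alpha'$ have degree at most $2\mu+1$ in $z$. By Lemmas 4 and 3, $\Sigma$ has a solution of degree at most $4\mu+2$. ∎

## 5 Comparison with the results of Grenet, Monteil and Thomassé

The necessary condition of [GMT13] is as follows. If $f$ is representable, then for every $\ell\in k^n$ its class modulo $(x_1^2+\ell_1^2,\dots,x_n^2+\ell_n^2)$ is a product of polynomials of degree at most 1.

This class is represented by the multilinear polynomial $\sum_Tf_T(\ell)^2x^T$. If the components of $f$ satisfy the Wick relations, this multilinear polynomial is representable by Section 3.1, so the condition holds. The polynomial of Theorem 1(3) and all the polynomials $f_\Sigma$ therefore satisfy it. The condition is not sufficient in general, and by Theorem 2 no decidable strengthening of it is both necessary and sufficient.

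The polynomial $f_\Sigma$ is multilinear in all its variables except $z,t,s,u_1,u_2$. Five variables of higher degree thus separate the polynomial-time case of [GMT13] from an undecidable one.

The same polynomials also show the effect of a square factor. By Theorem 1(1), $g^2f_\Sigma$ is representable for some $g\neq0$, whether or not $\Sigma$ is solvable. The undecidability lies entirely in removing $g^2$.

## 6 Conclusion

Table 1 summarizes what is now known. The characteristic 2 rows assume a perfect field.

| Characteristic | Polynomials | Which are representable |
|---|---|---|
| $\neq2$ | all | all, in dimension linear in the weakly skew size [GKKP11] |
| 2 | squares | all [GKKP11]; in polynomial dimension iff the root is in $\mathsf{VP}_{ws}$ (Corollary 1) |
| 2 | multilinear | decidable in polynomial time [GMT13] |
| 2 | at most 2 variables | all (Theorem 1) |
| 2 | 3 variables | those satisfying (3) (Theorem 1) |
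| 2 | all, up to a square factor | those satisfying the Wick relations (Theorem 1) |
| 2 | all | undecidable (Theorem 2); exponential and noncomputable dimensions occur (Theorem 3) |

*Table 1: Symmetric determinantal representability.*

Two questions remain. First, we do not know whether representability is decidable in four variables, the first case in which the Wick relations are insufficient. Second, [GKKP11] asks whether $f^2\in\mathsf{VP}_{ws}$ implies $f\in\mathsf{VP}_{ws}$ in characteristic 2. By Corollary 1, this holds exactly when every square in $\mathsf{VP}_{ws}$ has a small symmetric representation. Theorem 3 shows that this statement is false if squares are replaced by arbitrary representable polynomials. Our examples are not squares, so we do not settle that question.
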